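\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{A}{Theorem 4.1}
\newtheorem*{B}{Corollary 4.3}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Hurewicz theorem for weak infinite-dimensionality]
{Rational Hurewicz theorem for weakly infinite-dimensional compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
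We prove that every mapping of the Hilbert cube to a weakly
infinite-dimensional compactum has a strongly infinite-dimensional fiber, and
that no finite product of weakly infinite-dimensional compacta contains the
Hilbert cube. More generally, the Hurewicz theorem and the product theorem hold
for weak infinite-dimensionality measured by rational cohomology. Property $C$
is not assumed. We show instead that every weakly infinite-dimensional
compactum has this property up to torsion: it satisfies Uspenskij's selection
theorem with finite-valued selections.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hurewicz, every mapping $f$ of the cube $I^n$ to a
finite-dimensional compactum $Y$ has a fiber with
\[ \dim f^{-1}(y)\ge n-\dim Y . \]
For infinite-dimensional $Y$, theorems of this kind usually assume that $Y$ is
a $C$-space. See \cite{HY} for weak infinite-dimensionality and
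\cite{ChV}, \cite{BC} for extension dimension. Every compact $C$-space is
weakly infinite-dimensional (w.i.d.) in the sense of Alexandroff, and three
classical questions arise (see \cite[Chapter 6]{E}, \cite{F}). Is a compactum
w.i.d.\ if it maps to a w.i.d.\ compactum with w.i.d.\ fibers? Is the product
of two w.i.d.\ compacta w.i.d.? Is every w.i.d.\ compactum a $C$-space?

We prove that up to torsion the answer to all three is positive.
A compactum is w.i.d.\ exactly when it has no essential mapping to the Hilbert
cube $I^\infty$; otherwise it is strongly infinite-dimensional. Call a mapping
$h=(h_1,h_2,\dots)\colon X\to I^\infty$ {\it $\Q$-essential} if for every $n$
the mapping $g=(h_1,\dots,h_n)$ induces a nonzero homomorphism
\[ \check H^n(I^n,\partial I^n;\Q)\to
   \check H^n(X,g^{-1}(\partial I^n);\Q). \]
Call $X$ {\it $\Q$-w.i.d.} if it has no such mapping. All w.i.d.\ compacta are
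$\Q$-w.i.d. So are all compacta of finite rational cohomological dimension,
some of which are strongly infinite-dimensional \cite[Lemma 6]{DW}.

\begin{A}
Let $f\colon X\to Y$ be a mapping of a compactum $X$ to a $\Q$-w.i.d.\
compactum $Y$. For every $\Q$-essential mapping
$(h_1,h_2,\dots)\colon X\to I^\infty$ there are $y\in Y$ and $k\ge1$ such that
$(h_k,h_{k+1},\dots)$ is $\Q$-essential on $f^{-1}(y)$. In particular, if all
fibers of $f$ are $\Q$-w.i.d., then $X$ is $\Q$-w.i.d.
\end{A}

For the Hilbert cube itself no coefficients remain in the statement.

\begin{B}
Let $Y$ be a w.i.d.\ compactum or a finite product of w.i.d.\ compacta. Then
every mapping $I^\infty\to Y$ has a strongly infinite-dimensional fiber that
projects onto $\prod_{i\ge k}I$ for some $k$. In particular, $I^\infty$ admits
no embedding and no light mapping into $Y$.
\end{B}

When $Y$ is a $C$-space, a strongly infinite-dimensional fiber is provided by
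the theorem of Hattori and Yamada \cite{HY}. For w.i.d.\ compacta even the last
sentence of the corollary is, to our knowledge, new. Our proofs depend on
rational coefficients, and we do not decide the three questions in their
integral form.

Theorem~\ref{hur} rests on the nilpotence theorem of Section~\ref{S:nil}. It
says that on a $\Q$-w.i.d.\ compactum every sequence of cohomology classes of
positive degrees, with coefficients in arbitrary sheaves of rational vector
spaces, has a vanishing finite product. The closest earlier result is due to
Amarasinghe and Dranishnikov \cite{AD}. They prove such a vanishing on w.i.d.\
compacta for relative classes with constant coefficients that are coboundaries.
A coboundary comes with a function to $I$, whereas a general class does not,
and our main task is to produce the functions. The model is Serre's theorem
that a multiple of an odd-dimensional class on a finite complex is induced from
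a sphere. The tool is the weight argument familiar from rational homotopy
theory.

In Section~\ref{S:sel} we deduce the rational form of property $C$. Uspenskij
\cite{U} characterized $C$-spaces by the existence of continuous selections for
open-graph mappings with contractible values. Homological selection theorems
for $C$-spaces were proved by Banakh and Cauty \cite{BaC} and by Valov
\cite{V}. Theorem~\ref{sel} shows that $n$-valued selections characterize
$\Q$-w.i.d.\ compacta in the same way. The same ideas give a fixed point
theorem for locally contractible w.i.d.\ compacta (Corollary~\ref{fix}). They
also show that, over $\Q$, the Hilbert cube is the only obstruction to
hypercompleteness of sheaves on a compactum (Corollary~\ref{hyp}).

We now fix the terminology. A {\it compactum} is a compact Hausdorff space, and
$I=[0,1]$. Sheaves are sheaves of $\Q$-vector spaces unless stated otherwise;
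for standard facts about them see \cite{Br}, \cite{G}. We identify a class in
$H^p(X;\cF)$ with a morphism $\Q\to\cF[p]$ in the bounded derived category of
sheaves on $X$. The cup product $ab\in H^{p+q}(X;\cF\otimes\cG)$ is then, up to
sign, the tensor product of morphisms. For an open subset $W$ of a compactum
$X$ we write $\cF_W$ for the extension of $\cF|_W$ by zero. Thus
$H^p(X;\cF_W)=H^p_c(W;\cF)$ and $H^p(X;\Q_W)=\check H^p(X,X\setminus W;\Q)$.

For a mapping $g=(g_1,\dots,g_n)\colon X\to I^n$ we denote by
\[ \delta(g)=\delta(g_1)\cdots\delta(g_n)\in H^n(X;\Q_W),\qquad
   W=g^{-1}(\Int I^n), \]
the pull-back of the standard generator of $H^n(I^n,\partial I^n;\Q)$. So $h$
is $\Q$-essential if and only if $\delta(h_1,\dots,h_n)\ne0$ for all $n$. By
the Tietze theorem, closed subsets of $\Q$-w.i.d.\ compacta are $\Q$-w.i.d.

\begin{defin}
A compactum $Y$ is {\it cup-nilpotent} if for every sequence of sheaves $\cF_i$
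and classes $a_i\in H^{p_i}(Y;\cF_i)$ with $p_i\ge1$ there is $n$ such that
$a_1\cdots a_n=0$.
\end{defin}

\section{Nilpotence theorem}\label{S:nil}

The following relation lets us compare classes with different coefficients.

\begin{defin}
A class $a\in H^p(X;\cF)$ {\it divides} a class $b\in H^q(X;\cG)$, written
$a\mid b$, if $b=w\circ a$ for some morphism $w\colon\cF[p]\to\cG[q]$ in the
derived category.
\end{defin}

Divisibility is transitive, is preserved by pull-backs, and is not affected by
nonzero rational factors. We have $a\mid ab$. If $a\mid b$ and $a'\mid b'$,
then $aa'\mid bb'$. If $a\mid b$ and $a=0$, then $b=0$.

A finite open cover $\omega=\{U_v\}_{v\in V}$ of $X$ gives an exact sequence
\begin{equation}\label{seq}
 0\to\cK_\omega\to\bigoplus_{v\in V}\Q_{U_v}\to\Q\to0 .
\end{equation}
Let $e(\omega)\in H^1(X;\cK_\omega)$ be its class. For a mapping $f$ into $X$
we have $f^*e(\omega)=e(f^{-1}\omega)$.

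\begin{lem}\label{cover}
If $a\in H^p(X;\cF)$ vanishes on every element of $\omega$, then
$e(\omega)\mid a$.
\end{lem}

\begin{proof}
The group of morphisms $\Q_{U_v}\to\cF[p]$ is $H^p(U_v;\cF)$. Hence the
composition of $\bigoplus\Q_{U_v}\to\Q$ with $a$ is zero, and $a$ factors
through the next morphism $e(\omega)\colon\Q\to\cK_\omega[1]$ of the
distinguished triangle of \eqref{seq}.
\end{proof}

Every class of positive degree vanishes on some neighborhood of each point. On
a compactum it is therefore divisible by some $e(\omega)$.

\begin{lem}\label{fiber}
Let $f\colon X\to Y$ be a mapping of compacta with $Y$ cup-nilpotent, and let
$h\colon X\to I^\infty$ be $\Q$-essential. Then $(h_k,h_{k+1},\dots)$ is
$\Q$-essential on $f^{-1}(y)$ for some $k$ and some $y\in Y$.
\end{lem}

\begin{proof}
Suppose not, and fix $k$. For each $y$ some class
$\delta(h_k,\dots,h_{l(y)})$ vanishes on $f^{-1}(y)$. By continuity of
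cohomology it vanishes on a neighborhood of this fiber, hence on $f^{-1}(U_y)$
for an open neighborhood $U_y$ of $y$. Choose a finite subcover $\omega$ of
$\{U_y\}$ and let $l$ be the largest of the corresponding numbers $l(y)$. By
Lemma~\ref{cover}, $f^*e(\omega)\mid\delta(h_k,\dots,h_l)$.

Apply this with $k=1$, then with $k=l+1$, and so on. We get covers
$\omega_1,\omega_2,\dots$ of $Y$ and integers $l_1<l_2<\dots$ with
\[ f^*\bigl(e(\omega_1)\cdots e(\omega_n)\bigr)\ \big|\
   \delta(h_1,\dots,h_{l_n}) \]
for all $n$. The left side is zero for some $n$, a contradiction.
\end{proof}

We turn to the main construction. Let $K$ be a simplex with vertex set $V$,
regarded as the complex of its faces. Put $\Lambda=\Z^V\otimes\Z^V$. For a face
$s$ let $N_s\subset\Z^V$ be the group of vectors that are supported on the
vertices of $s$ and have coordinate sum zero. Then $G_s=N_s\otimes N_s$ is a
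direct summand of $\Lambda$. Hence
\[ T_s=(G_s\otimes\R)/G_s \quad\text{is a subtorus of}\quad
   T=(\Lambda\otimes\R)/\Lambda , \]
and $H_1(T_s;\Z)=G_s$. If $s\subset t$, then $G_s\subset G_t$ and
$T_s\subset T_t$.

Let $E$ be the join of $\partial I^3$ and $T$, that is, the space obtained from
$I^3\times T$ by collapsing each set $\{x\}\times T$, $x\in\partial I^3$, to a
point. Let $E_s\subset E$ be the image of $I^3\times T_s$. Fix a base point
$*\in\partial I^3$. Collapsing the cell $I^3\times\{0\}$ gives a homotopy
equivalence $E_s\to S^3\wedge T_s$. So $E_s$ is $3$-connected, and we have
identifications
\begin{equation}\label{pi4}
 \pi_4(E_s)=H_4(E_s,\partial I^3;\Z)
 =H_3(I^3,\partial I^3;\Z)\otimes H_1(T_s;\Z)=G_s
\end{equation}
compatible with inclusions of faces.

\begin{lem}\label{carrier}
Let $c$ be a simplicial $2$-cocycle on $K$ with values in $\Lambda$ such that
$c(s)\in G_s$ for every oriented $2$-face $s$. Then there are an integer
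$m\ne0$ and a mapping $\sigma\colon K\times I^2\to E$ such that
\begin{enumerate}
\item $\sigma(s\times I^2)\subset E_s$ for every face $s$;
\item $\sigma$ sends $(K\times\partial I^2)\cup(K^{(1)}\times I^2)$ to $*$;
\item $\sigma|_{s\times I^2}$ represents $m\,c(s)\in\pi_4(E_s)$ for every
oriented $2$-face $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $2$ on $T$ induces a mapping $\psi\colon E\to E$ that
preserves $*$ and all $E_s$. It acts on $\pi_4(E_s)$ as multiplication by $2$.

\smallskip
{\it Claim.} For every $j\ge5$ there is a polynomial $P\in\Z[x]$ such that
$P(2)\ne0$ and $P(\psi_*)=0$ on $\pi_j(E_s)$ for all $s$.
\smallskip

Assume the claim. Let $\Gamma_q$ be the space of mappings $K^{(q)}\to E$ that
send each face $s$ of $K^{(q)}$ into $E_s$, based at the constant mapping to
$*$. The restriction $\Gamma_{q+1}\to\Gamma_q$ is a pull-back of the product,
over the $(q+1)$-faces, of the fibrations
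$\operatorname{Map}(s,E_s)\to\operatorname{Map}(\partial s,E_s)$. So it is a
fibration with fiber $\prod_s\Omega^{q+1}E_s$. We get an exact sequence of
abelian groups
\begin{equation}\label{exact}
 \pi_2(\Gamma_{q+1})\longrightarrow\pi_2(\Gamma_q)
 \xrightarrow{\ o_q\ }\bigoplus_{\dim s=q+1}\pi_{q+2}(E_s),
\end{equation}
whose homomorphisms commute with $\psi_*$.

Let $\sigma_c\colon K^{(2)}\times I^2\to E$ be equal to $*$ on
$(K^{(2)}\times\partial I^2)\cup(K^{(1)}\times I^2)$ and represent
$c(s)\in\pi_4(E_s)$ on each $4$-cell $s\times I^2$. Its class
$[\sigma_c]\in\pi_2(\Gamma_2)$ is additive in $c$, and
$\psi_*[\sigma_c]=[\sigma_{2c}]$. For a $3$-face $t$ the component of
$o_2[\sigma_c]$ in $\pi_4(E_t)=G_t$ is $\pm c(\partial t)=0$, by \eqref{pi4}.
Thus $[\sigma_c]$ lifts to $\pi_2(\Gamma_3)$.

Suppose that $q\ge3$ and that $\xi\in\pi_2(\Gamma_q)$ is a lift of
$[\sigma_{mc}]$ with $m\ne0$. Take $P$ from the claim for $j=q+2$. Then
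$o_q(P(\psi_*)\xi)=0$, so $P(\psi_*)\xi$ lifts to $\pi_2(\Gamma_{q+1})$ by
\eqref{exact}. Its image in $\pi_2(\Gamma_2)$ is $[\sigma_{P(2)mc}]$. After
finitely many steps we obtain $m\ne0$ and a lift of $[\sigma_{mc}]$ over all of
$K$. By the homotopy lifting property it has a representative $\sigma$ that
extends $\sigma_{mc}$. This is the required mapping.

{\it Proof of the claim.}
By the Cartan--Serre theorem (see \cite[\S16]{FHT}), the Hurewicz homomorphism
embeds $\pi_j(E_s)\otimes\Q$ in $H_{j-1}(\Omega(S^3\wedge T_s);\Q)$. By the
Bott--Samelson theorem, $H_*(\Omega(S^3\wedge T_s);\Q)$ is the tensor algebra
on $\widetilde H_*(S^2\wedge T_s;\Q)$. Both statements are natural with respect
to $\psi$. The generators of degree $w+2$, $w\ge1$, form the space
$H_w(T_s;\Q)$, on which $\psi$ acts as $2^w$. So $\psi_*$ is diagonalizable on
the tensor algebra, its eigenvalues are powers of $2$, and the eigenvalue $2$
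occurs only in degree $3$. Since $j-1\ge4$, a product of factors $\psi_*-2^w$
with $w\ge2$ annihilates $\pi_j(E_s)\otimes\Q$ for all $s$. The groups
$\pi_j(E_s)$ are finitely generated by Serre's theorem, so a nonzero integer
multiple of this product annihilates all of them.
\end{proof}

The next lemma exchanges two arbitrary classes for one additional function.

\begin{lem}\label{key}
Let $X$ be a compactum, let $g\colon X\to I^2$ be a mapping, and let $a,b$ be
classes of positive degrees on $X$ with coefficients in arbitrary sheaves. Then
there is a mapping $g'\colon X\to I^3$ such that $\delta(g')\mid\delta(g)\,ab$.
\end{lem}

\begin{proof}
Choose a finite open cover of $X$ on whose elements both $a$ and $b$ vanish. A
subordinate partition of unity defines a mapping $\kappa$ of $X$ to a simplex
$K$. Let $\omega$ be the cover of $K$ by the open stars of the vertices. Put
$\cG=\cK_\omega\otimes\cK_\omega$ and $\beta=e(\omega)^2\in H^2(K;\cG)$. By
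Lemma~\ref{cover}, $\kappa^*\beta\mid ab$. Let $u$ be the generator of
$H^2_c(\Int I^2;\Q)$, and denote the pull-back of $\cG$ to $K\times I^2$ also
by $\cG$. It suffices to find a mapping $p\colon K\times I^2\to I^3$ such that
\begin{equation}\label{goal}
 \delta(p)\ \text{ divides }\ \beta\times u\in H^4_c(K\times\Int I^2;\cG).
\end{equation}
Indeed, we can then take $g'=p\circ(\kappa,g)$.

The sheaf $\cG$ is the subsheaf of the constant sheaf $\Lambda\otimes\Q$ whose
stalk at the interior points of a face $s$ is $G_s\otimes\Q$. Hence the
filtration by skeleta computes $H^*(K;\cG)$ from the complex
\[ H^q_c(K^{(q)}\setminus K^{(q-1)};\cG)=\bigoplus_{\dim s=q}G_s\otimes\Q , \]
which is a subcomplex of the simplicial cochain complex
$C^*(K;\Lambda\otimes\Q)$. We may replace $\beta$ by a nonzero multiple, so
assume that it is represented by a cocycle $c$ with $c(s)\in G_s$. Take $m$ and
$\sigma$ from Lemma~\ref{carrier}, and let $p$ be the composition of $\sigma$
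with the projection $E\to I^3$. The open set $W=p^{-1}(\Int I^3)$ lies in
$(K\setminus K^{(1)})\times\Int I^2$. On $W$ we can write $\sigma=(p,\lambda)$,
where $\lambda\colon W\to T$ sends $W\cap(s\times I^2)$ into $T_s$ for each
$s$.

We use $\lambda$ to define a class $\tau\in H^1(W;\cG)$. Call a local lift of
$\lambda$ to $\Lambda\otimes\R$ {\it admissible} if it sends the points of
$s\times I^2$ into $G_s\otimes\R$ for each $s$. Admissible lifts exist near
every point $z\in W$. To see this, let $s_0$ be the smallest face with
$z\in s_0\times I^2$. Take a convex neighborhood $O\subset W$ of $z$ that meets
$s\times I^2$ only if $s\supset s_0$. Lift $\lambda$ on $O$ so that $z$ goes
into $G_{s_0}\otimes\R$. Each nonempty set $O\cap(s\times I^2)$ is convex and
contains $z$, so this lift is admissible by uniqueness of path lifting. Two
admissible lifts differ by a section of the subsheaf of $\Lambda$ with stalks
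$G_s$. These differences form a \v Cech $1$-cocycle, and $\tau$ is its class in
$H^1(W;\cG)$.

Let $\gamma\in H^4_c(K\times\Int I^2;\cG)$ be the image of
$\delta(p)\smile\tau\in H^4_c(W;\cG)$. Up to sign, $\gamma$ is the composition
\[ \Q\xrightarrow{\ \delta(p)\ }\Q_W[3]\xrightarrow{\ \tau\ }\cG_W[4]
   \longrightarrow\cG_{K\times\Int I^2}[4], \]
in which the middle morphism is $\tau$ extended by zero. Thus
$\delta(p)\mid\gamma$. We finish the proof of \eqref{goal} by showing that
$\gamma=\pm m\,\beta\times u$.

The set $(K\setminus K^{(2)})\times\Int I^2$ is a union of open cells of
dimension at least $5$, and $\cG$ is constant on each of them. So the
restriction
\[ H^4_c(K\times\Int I^2;\cG)\to H^4_c(K^{(2)}\times\Int I^2;\cG) \]
is injective, and we may compare the two classes over $K^{(2)}$. The part of
$W$ over $K^{(2)}$ is the disjoint union of the sets $W_s=W\cap(s\times I^2)$,
$\dim s=2$, and $W_s$ lies in the interior of the $4$-cell $s\times I^2$. On
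$W_s$ the class $\tau$ is induced by $\lambda$ from the class of the universal
covering of $T_s$. Up to a sign independent of $s$, the latter is the
tautological class in $H^1(T_s;G_s\otimes\Q)$. Therefore the restriction of
$\delta(p)\smile\tau$ to $W_s$ is induced by $\sigma$ from the class in
$H^4(E_s,\partial I^3;G_s\otimes\Q)$ given, up to such a sign, by the
identification \eqref{pi4}. By (3), its value on the cell $s\times I^2$ is
$\pm m\,c(s)$. So over $K^{(2)}$ the class $\gamma$ is represented by the
cellular cochain $\pm m\,c\times u$, as required.
\end{proof}

\begin{thm}\label{nil}
A compactum is $\Q$-w.i.d.\ if and only if it is cup-nilpotent. In particular,
every w.i.d.\ compactum is cup-nilpotent.
\end{thm}

\begin{proof}
A cup-nilpotent compactum is $\Q$-w.i.d.\ because the classes $\delta(h_i)$
have degree $1$. Conversely, let $a_1,a_2,\dots$ be classes of positive degrees
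on a compactum $Y$ with $a_1\cdots a_n\ne0$ for all $n$. Put $X=Y\times I^2$,
let $g_0\colon X\to I^2$ be the projection, and denote the pull-back of $a_i$
to $X$ also by $a_i$. By the K\"unneth formula,
$\delta(g_0)a_1\cdots a_n\ne0$ for all $n$.

Lemma~\ref{key} gives, successively for $j=1,2,\dots$, mappings
$(h_j,g_j)\colon X\to I\times I^2$ such that
\[ \delta(h_j)\,\delta(g_j)\ \big|\ \delta(g_{j-1})\,a_{2j-1}a_{2j}. \]
By induction on $j$,
\[ \delta(h_1)\cdots\delta(h_j)\,\delta(g_j)\ \big|\
   \delta(g_0)\,a_1\cdots a_{2j}. \]
The right side is nonzero, so $(h_1,h_2,\dots)\colon X\to I^\infty$ is
$\Q$-essential.

The square $I^2$ is cup-nilpotent, since its sheaf cohomology vanishes above
degree $2$. By Lemma~\ref{fiber}, some fiber of $g_0$ has a $\Q$-essential
mapping to $I^\infty$. This fiber is a copy of $Y$, so $Y$ is not $\Q$-w.i.d.
\end{proof}

\section{Selection theorems}\label{S:sel}

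We write the points of the symmetric power $\SP^nZ=Z^n/\Sigma_n$ as formal sums
$z_1+\dots+z_n$. The {\it support} of such a point is $\{z_1,\dots,z_n\}$.

\begin{defin}
An {\it $n$-valued selection} of a multivalued mapping $F\colon Y\to Z$ is a
continuous mapping $r\colon Y\to\SP^nZ$, $n\ge1$, with
$\supp r(y)\subset F(y)$ for all $y$.
\end{defin}

As in \cite{U} and \cite{BC}, we work with filtrations.

\begin{defin}
A multivalued mapping $F\colon Y\to Z$ is {\it strongly l.s.c.} if the set
$\{y: C\subset F(y)\}$ is open for every compact $C\subset Z$. A filtration
$F_0\subset F_1\subset\dots\subset F$ by mappings with nonempty values is
{\it aspherical} if for all $i$ and $y$ every mapping of a compact polyhedron
to $F_i(y)$ is null-homotopic in $F_{i+1}(y)$.
\end{defin}

For instance, if $F$ has open graph and contractible values, then
$F\subset F\subset\dots$ is an aspherical filtration by strongly l.s.c.\
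mappings.

Let $\omega_i=\{U_v\}_{v\in V_i}$, $i\ge1$, be finite open covers of $Y$ with
disjoint index sets. For a nonempty set $A\subset Y$ put
\[ V_i(A)=\{v\in V_i: A\subset U_v\},\qquad J_k(A)=V_1(A)*\dots*V_k(A). \]
The join $J_k(A)$ is a subcomplex of $V_1*\dots*V_k$. If all its factors are
nonempty, it is $(k-1)$-dimensional and $(k-2)$-connected.

The presheaves $U\mapsto C_*(J_k(U);\Q)$ of simplicial chains generate a
bounded complex of sheaves $\cC_k$. The cone $\cA_k$ of the augmentation
$\cC_k\to\Q$ is the tensor product of the two-term complexes
$\bigoplus_{v\in V_i}\Q_{U_v}\to\Q$, $i\le k$. By \eqref{seq}, $\cA_k$ is
quasi-isomorphic to $(\cK_{\omega_1}\otimes\dots\otimes\cK_{\omega_k})[k]$, and
\begin{equation}\label{cone}
 \text{the inclusion }\Q\to\cA_k\text{ represents }
 \pm e(\omega_1)\cdots e(\omega_k).
\end{equation}

\begin{lem}\label{join}
Let $Y$ be a $\Q$-w.i.d.\ compactum and let $\omega_1,\omega_2,\dots$ be finite
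open covers of $Y$. Then there are $k,n\ge1$, a compact polyhedron $P$, and
mappings
\[ \kappa\colon Y\to P,\qquad
   \rho\colon P\to\SP^n\Bigl(\,\bigcup_{y\in Y}J_k(y)\Bigr) \]
such that $\supp\rho\kappa(y)\subset J_k(y)$ for all $y\in Y$.
\end{lem}

\begin{proof}
By Theorem~\ref{nil}, $e(\omega_1)\cdots e(\omega_k)=0$ for some $k\ge3$. By
\eqref{cone}, the class $1\in H^0(Y;\Q)$ lifts to the hypercohomology group
$H^0(Y;\cC_k)$. On a compactum this group is computed by \v Cech cochains with
values in the generating presheaves \cite[II.5.10]{G}. Represent the lift by a
cocycle on a finite open cover that refines $\omega_1,\dots,\omega_k$. Let $P$
be the nerve of this cover and $\kappa\colon Y\to P$ a canonical mapping. For a
simplex $s$ of $P$ let $O_s$ be the corresponding intersection, and put
$J_s=J_k(O_s)$. These complexes are $(k-2)$-connected and increase with $s$. Up
to signs, our cocycle is an augmentation-preserving chain map
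\[ z\colon C_*(P;\Q)\to C_*(V_1*\dots*V_k;\Q),\qquad z(s)\in C_*(J_s;\Q). \]
We have $J_s\subset J_k(y)$ for $y\in O_s$, in particular when $\kappa(y)$ is
interior to $s$. So it suffices to construct $\rho$ with
$\rho(s)\subset\SP^nJ_s$ for all $s$.

By connectivity there is a cellular mapping $\rho_0$ on $P^{(k-1)}$ with
$\rho_0(s)\subset J_s$. Its obstruction cocycle $o$ assigns to a $k$-simplex
$t$ the cycle $\rho_{0\#}(\partial t)\in H_{k-1}(J_t;\Z)=\pi_{k-1}(J_t)$. The
acyclic carrier construction gives, in dimensions at most $k-2$, a rational
chain homotopy $D$ carried by the $J_s$ with
$\rho_{0\#}-z=\partial D+D\partial$. For a $(k-1)$-simplex $s$ the chain
\[ b(s)=\rho_{0\#}(s)-z(s)-D(\partial s) \]
is then a cycle in $J_s$. For a $k$-simplex $t$ we have $z(t)=0$ by dimension,
so $b(\partial t)=o(t)$. Choose $n\ge1$ such that $nb$ is integral. Then $no$
is the coboundary of the cochain $nb$, which has values in the groups
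$\pi_{k-1}(J_s)$.

All symmetric powers of $J_s$ are simply connected, so base points may be
ignored. Let $\iota\colon\SP^lJ_s\to\SP^{Ml}J_s$ be the stabilization, which
adds copies of a point. The mapping $x\mapsto Mx$ between the same spaces
induces $M\iota_*$ on homotopy groups. Indeed, it factors through the diagonal
of $(\SP^lJ_s)^M$, and on homotopy groups the diagonal is the sum of the
coordinate inclusions.

It follows that the obstruction cocycle of the mapping $n\rho_0$ is the
coboundary of $\iota_*(nb)$. After a change on the interiors of the
$(k-1)$-simplices, $n\rho_0$ extends to a mapping $\rho$ of $P^{(k)}$ with
$\rho(s)\subset\SP^nJ_s$. Now let $\rho$ be defined on $P^{(q)}$, $q\ge k$. The
obstructions to extending it over $P^{(q+1)}$ are finitely many elements of the
groups $\pi_q(\SP^nJ_s)$. By the Dold--Thom theorem \cite[\S4.K]{H},
$\pi_q(\SP^\infty J_s)=H_q(J_s;\Z)=0$. So these elements vanish under
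stabilization to $\SP^{Mn}J_s$ for large $M$, and then $M\rho$ extends over
$P^{(q+1)}$. Replace $n$ by $Mn$ and continue until $q=\dim P$.
\end{proof}

\begin{thm}\label{sel}
The following conditions on a compactum $Y$ are equivalent.
\begin{enumerate}
\item $Y$ is $\Q$-w.i.d.
\item Every multivalued mapping of $Y$ to a topological space that admits an
infinite aspherical filtration by strongly l.s.c.\ mappings has an $n$-valued
selection for some $n$.
\end{enumerate}
In particular, \textup{(2)} holds for every w.i.d.\ compactum.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). We use Uspenskij's cone construction \cite{U}. Let
$\{F_i\}$ be the filtration of $F\colon Y\to Z$. We choose covers $\omega_i$
inductively. Define $J_i[y]\supset J_i(y)$ in the same way as $J_i(y)$, using
the closures of the sets $U_v$, and put $L_i=\bigcup_yJ_i[y]$. Together with
the covers we construct mappings $\varphi_i\colon L_i\to Z$ such that
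$\varphi_i(J_i[y])\subset F_i(y)$, starting from $L_0=\emptyset$.

Given $\varphi_i$ and a point $y$, extend $\varphi_i|_{J_i[y]}$ to a mapping
$\theta_y$ of the cone over $J_i[y]$ into $F_{i+1}(y)$. There is a neighborhood
$O_y$ of $y$ such that for all $y'\in O_y$ we have $J_i[y']\subset J_i[y]$ and
the image of $\theta_y$ lies in $F_{i+1}(y')$. Choose a finite open cover
$\omega_{i+1}=\{U_v\}_{v\in V_{i+1}}$ and points $y_v$ with
$\overline{U_v}\subset O_{y_v}$. Extend $\varphi_i$ over each cone $v*J_i[y_v]$
by $\theta_{y_v}$, and let $\varphi_{i+1}$ be the restriction to $L_{i+1}$.
The complex $J_{i+1}[y]$ is the union of the cones $v*J_i[y]$ with
$y\in\overline{U_v}$, so it is mapped into $F_{i+1}(y)$.

Apply Lemma~\ref{join} to these covers. Then
$\SP^n(\varphi_k)\circ\rho\circ\kappa$ is an $n$-valued selection of $F$.

(2)$\Rightarrow$(1). Let $h\colon Y\to I^\infty$ be a mapping. Let
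$Z=\bigcup_kS^{k-1}$ be the join of the pairs $\{\pm e_i\}$ of basis vectors in
$\bigcup_k\R^k$, with the weak topology. Put
\[ F(y)=\{z\in Z: z_i\ge0\text{ if }h_i(y)=1,\ \
   z_i\le0\text{ if }h_i(y)=0\}. \]
Each $F(y)$ is an infinite join of nonempty sets, hence contractible. Compact
subsets of $Z$ involve only finitely many coordinates, so $F$ is strongly
l.s.c. Let $r$ be an $n$-valued selection. The space
\[ Y'=\{(y,z^1,\dots,z^n)\in Y\times Z^n: r(y)=z^1+\dots+z^n\} \]
is a compactum with $Y'/\Sigma_n=Y$. The mapping $z^1$ sends $Y'$ into some
$S^{k-1}$. Consider $g=(h_1,\dots,h_k)$ as a mapping of $Y'$. On
$g^{-1}(\partial I^k)$ the vectors $z^1$ and $g-(\frac12,\dots,\frac12)$ never
point in opposite directions. Hence
$g\colon g^{-1}(\partial I^k)\to\partial I^k$ is homotopic to a mapping that
extends over $Y'$, and $\delta(g)=0$ on $Y'$. The orbit mapping of a finite
group is injective on rational cohomology of compact pairs
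\cite[II.19]{Br}. So $\delta(h_1,\dots,h_k)=0$ on $Y$.
\end{proof}

A locally contractible metrizable $C$-space is an ANR \cite{Gr}, so the next
statement is known for $C$-spaces.

\begin{cor}\label{fix}
Every contractible, locally contractible, $\Q$-w.i.d.\ metric compactum $Y$ has
the fixed point property.
\end{cor}

\begin{proof}
Let $f\colon Y\to Y$ be a mapping and let $\varepsilon_0>0$. Choose positive
numbers $\varepsilon_i\le\varepsilon_{i-1}/4$ such that every ball
$B(y,2\varepsilon_i)$ contracts in $B(y,\varepsilon_{i-1}/2)$. Let $\omega_i$
be a finite cover by balls $U_v=B(y_v,\varepsilon_i)$, and take
$k,n,\kappa,\rho$ from Lemma~\ref{join}.

By downward induction on $i\le k$ we define a mapping $\varphi$ of
$\bigcup_yV_i(y)*\dots*V_k(y)$ to $Y$ that sends $V_i(y)*\dots*V_k(y)$ into
$B(y,\varepsilon_{i-1})$. For $v\in V_k$ put $\varphi(v)=y_v$. For $v\in V_i$,
$i<k$, the link $\bigcup_{y\in U_v}V_{i+1}(y)*\dots*V_k(y)$ of $v$ is already
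mapped into $B(y_v,2\varepsilon_i)$. Extend $\varphi$ over the cone with vertex
$v$ inside $B(y_v,\varepsilon_{i-1}/2)$. This completes the induction.

The mapping $r=\SP^n(\varphi)\circ\rho\circ\kappa$ satisfies
$\supp r(y)\subset B(y,\varepsilon_0)$. Embed $Y$ in $I^\infty$. Since $r$
factors through a polyhedron, it extends over a neighborhood of $Y$. Since
$\SP^nY$ is contractible, it then extends to $r\colon I^\infty\to\SP^nY$. By
Maxwell's theorem \cite{M}, for every mapping $I^m\to\SP^nI^m$ some point lies
in the support of its image. Passing to the limit gives the same for
$I^\infty$. Applied to $\SP^n(f)\circ r$, this yields points $x$ and
$y\in\supp r(x)$ with $x=f(y)$. Then $x\in Y$, so $f$ moves $y$ by less than
$\varepsilon_0$. As $\varepsilon_0$ is arbitrary, $f$ has a fixed point.
\end{proof}

In the next statement sheaves are taken in the sense of \cite{L}, with values
in the derived $\infty$-category $D(\Q)$. Their category is {\it hypercomplete}
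if every sheaf with zero stalks is zero. The standard compact example of
failure of hypercompleteness is the Hilbert cube \cite[6.5.4.8]{L}.

\begin{cor}\label{hyp}
The category of $D(\Q)$-valued sheaves on a compactum $Y$ is hypercomplete if
and only if $Y$ has no $\Q$-essential mapping to $I^\infty$.
\end{cor}

\begin{proof}
We use two facts from \cite[\S7.3.4]{L}: on a compactum, global sections
commute with filtered colimits, and a sheaf is zero if its sections over all
closed subsets are zero.

Assume hypercompleteness. For any covers $\omega_i$ the inclusions
$\cA_k\to\cA_{k+1}$ are null-homotopic on stalks. So the colimit of the
$\cA_k$ has zero stalks and is zero. By the first fact and \eqref{cone},
$e(\omega_1)\cdots e(\omega_k)=0$ for some $k$. By Lemma~\ref{cover}, $Y$ is
cup-nilpotent, hence $\Q$-w.i.d.

Conversely, let $Y$ be $\Q$-w.i.d.\ and let $\cF$ have zero stalks. We may
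restrict $\cF$ to closed subsets and shift it, so it suffices to show that
every morphism $a\colon\Q\to\cF$ is zero. Represent $\cF$ by a presheaf of
complexes and $a$ by a global cocycle. We repeat the induction from the proof
of Theorem~\ref{sel} on the level of chains. To each oriented simplex $t$ of
$L_i$ we assign a section $\varphi(t)$ of degree $-\dim t-1$, defined near
$\bigcap_{v\in t}\overline{U_v}$, such that $\varphi(\emptyset)=a$ and
$d\varphi(t)=\varphi(\partial t)$ near this set. At a point $y$ these sections
give a chain map from the augmented chain complex of $J_i[y]$ to the acyclic
stalk $\cF_y$. This chain map extends over the cone. The finitely many germs
and equations involved are valid on a neighborhood $O_y$, and we choose
$\omega_{i+1}$ and extend $\varphi$ as before. The result is a factorization of
$a$ through $\Q\to\cA_k$ for every $k$. By \eqref{cone} and
Theorem~\ref{nil}, $a=0$.
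\end{proof}

\section{Hurewicz theorem}

\begin{thm}\label{hur}
Let $f\colon X\to Y$ be a mapping of a compactum $X$ to a $\Q$-w.i.d.\
compactum $Y$. For every $\Q$-essential mapping
$(h_1,h_2,\dots)\colon X\to I^\infty$ there are $y\in Y$ and $k\ge1$ such that
$(h_k,h_{k+1},\dots)$ is $\Q$-essential on $f^{-1}(y)$. In particular, if all
fibers of $f$ are $\Q$-w.i.d., then $X$ is $\Q$-w.i.d.
\end{thm}

\begin{proof}
By Theorem~\ref{nil} the compactum $Y$ is cup-nilpotent, so Lemma~\ref{fiber}
applies.
\end{proof}

The hypothesis on $Y$ cannot be weakened, as the identity mapping shows.

\begin{cor}\label{prod}
A finite product of $\Q$-w.i.d.\ compacta is $\Q$-w.i.d.
\end{cor}

\begin{proof}
Apply Theorem~\ref{hur} to the projection onto one factor and use induction.
\end{proof}

\begin{cor}\label{cube}
Let $Y$ be a w.i.d.\ compactum or a finite product of w.i.d.\ compacta. Then
every mapping $I^\infty\to Y$ has a strongly infinite-dimensional fiber that
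projects onto $\prod_{i\ge k}I$ for some $k$. In particular, $I^\infty$ admits
no embedding and no light mapping into $Y$.
\end{cor}

\begin{proof}
By Corollary~\ref{prod}, $Y$ is $\Q$-w.i.d. The identity of $I^\infty$ is
$\Q$-essential. By Theorem~\ref{hur}, the projection of some fiber to some
$\prod_{i\ge k}I$ is $\Q$-essential. Hence it is essential and surjective.
\end{proof}

\begin{cor}
Let $X=\prod_{i=1}^\infty X_i$ be a product of nondegenerate continua, and let
$Y$ be as in Corollary~\ref{cube}. Then every mapping $X\to Y$ has a strongly
infinite-dimensional fiber.
\end{cor}

\begin{proof}
Choose surjections $h_i\colon X_i\to I$. Since $X_i$ is connected, the
restriction of $h_i$ to $h_i^{-1}(\partial I)$ has no locally constant
extension over $X_i$. Thus $\delta(h_i)\ne0$. By the K\"unneth formula,
$\prod h_i\colon X\to I^\infty$ is $\Q$-essential, and Theorem~\ref{hur}
applies.
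\end{proof}

\end{document}
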